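\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\EX}{EX}
\DeclareMathOperator{\SPEX}{SPEX}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\jun}[1]{\langle #1\rangle}

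\title{Exact Tur\'an and Spectral Tur\'an Theorems for\\ Expansions of Arbitrary Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expansion $G^+$ of a hypergraph $G$ is the $r$-uniform hypergraph obtained by padding
the edges of $G$ with pairwise disjoint sets of new vertices. The Tur\'an problem for $G^+$
includes the matching, sunflower, forbidden intersection and special simplex problems.
When $r$ is large compared with $G$, exact solutions have been known only for special classes of $G$.

We solve the problem for every $G$, and for every finite family, in the following sense.
There are constants $C$ and $r_0$ such that, for $r\geq r_0$ and sufficiently large $n$, every
extremal $G^+$-free $r$-graph on $n$ vertices is a $C$-junta: whether an $r$-set is an edge depends
only on its intersection with a fixed set of at most $C$ vertices. Hence
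$\ex(n,G^+)=\sum_i c_i\binom{n-i}{r-i}$ with integers $c_i$ that can be computed from $G$ alone.
For fixed $r$, this gives an exact form of the junta approximation of Keller and Lifshitz for extremal hypergraphs.
The same conclusion holds for the $r$-graphs of maximum $p$-spectral radius, for every $p>1$,
provided that no vertex lies in all edges of $G$. For such expansions, two problems of Liu, Ni, Wang and Kang
thereby reduce to a finite comparison. In addition, we show that the crosscut number determines
$\ex(n,G^+)$ asymptotically for every $d$-degenerate graph $G$ once $r>\chi(G)(d+1)$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set.
For a family $\cF$ of $r$-graphs, $\ex(n,\cF)$ denotes the largest number of edges in an $n$-vertex
$r$-graph with no subgraph in $\cF$, and $\EX(n,\cF)$ denotes the set of $\cF$-free $r$-graphs attaining it.
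For $r\geq3$ exact results are rare, and many of them concern the following construction.

Let $G$ be a hypergraph with at least one edge, whose edges are nonempty and have fewer than $r$ vertices.
We allow repeated edges but no isolated vertices. The \emph{expansion} $G^+$ is the $r$-graph obtained
by enlarging each edge to size $r$ with its own new vertices. We call the vertices of $G$ the \emph{core}
and the new vertices the \emph{leaves}. For a family $\cG$ we put $\cG^+=\{G^+:G\in\cG\}$.

The aim of this paper is to describe, for arbitrary finite $\cG$ and large $r$, the $\cG^+$-free $r$-graphs
that maximize the number of edges or the $p$-spectral radius.

\subsection{Tur\'an-type problem for expansions}

Mubayi \cite{Mubayi} and Pikhurko \cite{Pikhurko} extended Tur\'an's theorem to $K_{k+1}^+$ for $r\leq k$.
Once $r$ is large compared with $G$, the $r$-graph $G^+$ is $r$-partite and the problem is degenerate.
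This range contains the Erd\H os--Ko--Rado theorem, the Erd\H os matching problem, the Erd\H os--S\'os problem
on one forbidden intersection, the Duke--Erd\H os sunflower problem and the special simplex problem of
Frankl and F\"uredi \cite{FF}; see the survey \cite{MV}.

A \emph{crosscut} of an $r$-graph is a vertex set meeting every edge exactly once. Let $\sigma=\sigma(G^+)$
be the smallest size of a crosscut of $G^+$. The $r$-sets that meet a fixed $(\sigma-1)$-set exactly once form a
$G^+$-free $r$-graph. Mubayi and Verstra\"ete \cite{MV} describe it as one of the main open problems
of the area to decide when
\begin{equation}\label{eq:crosscut}
\ex(n,G^+)=\big(\sigma-1+o(1)\big)\binom{n}{r-1}.
\end{equation}
F\"uredi and Jiang \cite{FJ} proved \eqref{eq:crosscut} for subgraphs of hypertrees in which every edge has
two vertices of degree one. Keevash, Lifshitz, Long and Minzer \cite{KLLM} proved it up to a factor
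$1\pm\varepsilon$ when $\sigma\geq2$ and $r$ is large in terms of $\varepsilon$, the edge size and the maximum degree of $G$.

Exact results are known for paths and cycles \cite{FJS,KMV1}, and for several classes of $G$ satisfying a criticality
or similar structural condition \cite{FJ,KL,KLLM}. For sunflowers, Kupavskii and Noskov \cite{KN} reduced
the exact problem for large $r$ and $n$ to a finite one.

The main structural result for arbitrary $G$ concerns juntas. A \emph{template} is a pair $(J,\cA)$, where $J$ is a
finite set and $\cA\subseteq 2^J$. On a vertex set $V\supseteq J$ it defines the \emph{junta}
\[
\jun{J,\cA}:=\Big\{e\in\binom{V}{r}: e\cap J\in\cA\Big\},
\]
which is called a \emph{$C$-junta} if $|J|\leq C$. Keller and Lifshitz \cite{KL} showed that for some $C=C(G)$
and all $C<r<n/C$, every $G^+$-free $r$-graph is contained in a $G^+$-free $C$-junta $\mathcal J$, apart from at most
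$\max\{e^{-r/C},Cr/n\}\,|\mathcal J|$ edges. For fixed $r$ the error term is a constant fraction of $|\mathcal J|$.

\subsection{Spectral Tur\'an-type problem for expansions}

For $p>1$, the \emph{$p$-spectral radius} of an $r$-graph $H$, introduced in \cite{KLM}, is
\[
\lambda^{(p)}(H):=\max_{\|x\|_p=1}\ r!\sum_{e\in H}\prod_{v\in e}x_v .
\]
The maximum is attained by a nonnegative vector $x$, called an \emph{eigenvector}. Since $p>1$, it satisfies
\begin{equation}\label{eq:eigen}
\lambda^{(p)}(H)\,x_u^{p-1}=(r-1)!\sum_{e\in H,\ u\in e}\ \prod_{v\in e\setminus\{u\}}x_v
\qquad\text{for every vertex }u.
\end{equation}
Let $\SPEX_p(n,\cF)$ be the set of $n$-vertex $\cF$-free $r$-graphs with the largest $p$-spectral radius.

Liu, Ni, Wang and Kang \cite{LNWK} determined $\SPEX_p(n,K_{k+1}^+)$ for $r\leq k$, $p\geq r$ and large $n$.
Further nondegenerate expansions are treated in \cite{ZLS,NCWK}. In the degenerate range, results are known for
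particular configurations, such as $t$-intersecting families \cite{KLM} and matchings \cite{KLYZ}.
The following two questions were raised in \cite{LNWK}.

\begin{problem}\label{prob:LNWK}
For which $\cF$ does $\SPEX_p(n,\cF)\subseteq\EX(n,\cF)$ hold for all large $n$?
For which $\cF$ are these two sets disjoint for all large $n$?
\end{problem}

\subsection{Main results}

Our first theorem says that the extremal hypergraphs are themselves juntas, with no assumption on $\cG$.

\begin{theorem}\label{thm:edge}
For every finite family $\cG$ of hypergraphs there are integers $C$ and $r_0$, computable from $\cG$, with the following property.
If $r\geq r_0$ and $n$ is sufficiently large, then every member of $\EX(n,\cG^+)$ is a $C$-junta.
\end{theorem}

\begin{corollary}\label{cor:edge}
From $\cG$ one can compute integers $c_1,\ldots,c_C$ and a finite list of templates such that,
for every $r\geq r_0$ and sufficiently large $n$,
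\[
\ex(n,\cG^+)=\sum_{i=1}^{C}c_i\binom{n-i}{r-i},
\]
and $\EX(n,\cG^+)$ consists exactly of the juntas of these templates.
\end{corollary}

A closed formula for the $c_i$ should not be expected. For a sunflower, the first nonzero coefficient is
an Erd\H os--Rado sunflower number \cite{FF}.

Our second theorem is the spectral counterpart. Among graphs $G$, it excludes only the stars.

\begin{theorem}\label{thm:spectral}
Let $\cG$ be a finite family of hypergraphs, none of which has a vertex lying in all of its edges.
There are integers $C$ and $r_0$, computable from $\cG$, with the following property. If $r\geq r_0$, $p>1$ and $n$ is
sufficiently large, then every member of $\SPEX_p(n,\cG^+)$ is a $C$-junta.
\end{theorem}

\begin{corollary}\label{cor:spectral}
For $\cG$ as in Theorem \ref{thm:spectral}, $r\geq r_0$ and rational $p>1$, one can compute a finite list of templates
whose juntas form $\SPEX_p(n,\cG^+)$ for all large $n$. In particular, both properties in
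Problem \ref{prob:LNWK} are decidable for $\cG^+$.
\end{corollary}

The constant $r_0$ above is very large. For the asymptotic formula \eqref{eq:crosscut} we obtain small explicit
uniformities, which do not depend on the order, maximum degree or treewidth of $G$. Let $\ex(n,K_r,G)$ be the largest
number of $r$-cliques in a $G$-free graph on $n$ vertices. These cliques form a $G^+$-free $r$-graph, and
Gerbner \cite{Gerbner} showed that $\ex(n,G^+)=\ex(n,K_r,G)+O(n^{r-1})$.

\begin{theorem}\label{thm:threshold}
Let $G$ be a graph with chromatic number $\chi$ and degeneracy $d$. If $r\geq\chi+2$, then
\begin{equation}\label{eq:reduction}
\ex(n,G^+)\leq\ex(n,K_r,G)+\big(\sigma-1+o(1)\big)\binom{n}{r-1}.
\end{equation}
Formula \eqref{eq:crosscut} holds if $r>\chi(d+1)$, and also if $G$ is bipartite and $r\geq6\sqrt d$.
It fails if $r(r-1)<d$.
\end{theorem}

Thus \eqref{eq:crosscut} holds throughout a class of graphs, in some common uniformity, if and only if the
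class has bounded degeneracy. For example, it holds for all planar graphs when $r\geq25$.

\begin{remark}
In all our results $r$ is fixed and $n$ tends to infinity. The results of \cite{KL,KLLM} also
allow $r$ to grow linearly with $n$, and we do not reach that range.
\end{remark}

Section \ref{sec:prelim} contains the embedding and counting tools. Section \ref{sec:stability} proves a sequence of
increasingly precise stability results for a vertex-weighted Tur\'an problem. Theorems \ref{thm:edge},
\ref{thm:spectral} and \ref{thm:threshold} are proved in Sections \ref{sec:edge}, \ref{sec:spectral} and
\ref{sec:threshold}. The last section gives an example for Problem \ref{prob:LNWK} and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix a nonempty finite family $\cG$ and put $\cF=\cG^+$. Let $s$ and $h$ be the largest numbers of vertices and of edges
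of a member of $\cG$, and put $K=rh$. Every member of $\cF$ has at most $K$ vertices, and any two of its edges
meet only in the core, hence in at most $s$ vertices. We say \emph{free} for $\cF$-free, and \emph{copy} for a copy of a member of $\cF$.

All $r$-graphs have vertex set $V$ with $|V|=n$. The \emph{trace} of a set $e$ on $J$ is $e\cap J$.
Given weights $(x_v)_{v\in V}$, we write $x_S=\prod_{v\in S}x_v$ and $x(\mathcal E)=\sum_{S\in\mathcal E}x_S$.
Implicit constants may depend on all fixed parameters, including $r$.

We use three classical facts.
\begin{itemize}
\item (Erd\H os \cite{Erdos}) If $F$ is a $k$-partite $k$-graph, then $\ex(n,F)=o(n^k)$.
\item (Erd\H os--Rado \cite{ER}) Any family of more than $k!\,t^k$ sets of size $k$ contains a \emph{sunflower}
$A\cup D_1,\ldots,A\cup D_t$, where $A,D_1,\ldots,D_t$ are pairwise disjoint and the $D_i$ are nonempty.
\item (A weak form of the Kruskal--Katona theorem) A family $\cL$ of $k$-sets satisfies
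$|\cL|\leq|\partial\cL|^{k/(k-1)}$, where $\partial\cL$ is the family of $(k-1)$-subsets of its members.
\end{itemize}

\subsection{Flexible sets}

Let $H$ be an $r$-graph. A set $S$ with $|S|\leq r$ is \emph{flexible} if, for every $Y\subseteq V\setminus S$ with
$|Y|\leq K$, some edge of $H$ contains $S$ and misses $Y$. For each non-flexible $S$ we fix a set
$Y(S)\subseteq V\setminus S$ of at most $K$ vertices that meets every edge containing $S$.
Given an $s$-set $Q$, we call a set $A$ \emph{$Q$-flexible} if $A\cap Q=\emptyset$ and $A\cup P$ is flexible for every $P\subseteq Q$.

\begin{lemma}\label{lem:transfer}
Let $H$ be free and let $Q$ be an $s$-set disjoint from $J$. If every member of $\cA\subseteq2^J$ is $Q$-flexible in $H$,
then $\jun{J,\cA}$ is free.
\end{lemma}

\begin{proof}
Suppose that the junta contains a copy. Keep its vertices in $J$, move its other core vertices injectively
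into $Q$, and discard its other leaves. Each edge becomes a flexible set $A\cup P$. Extend these sets one at a time
to edges of $H$, each time avoiding all other vertices in use. This gives a copy in $H$.
\end{proof}

\subsection{Closures inside an edge}

The following closure plays the role of F\"uredi's intersection semilattice \cite{Furedi} and of the
rank used in \cite{FF}. It applies to every edge, so that no subfamily has to be selected.

Fix $H$ and a set $J$ with $|J|=O(1)$. For $e\in H$, call $S\subseteq e$ \emph{closed} if $e\cap J\subseteq S$ and
$e\cap Y(S')\subseteq S$ for every non-flexible $S'\subseteq S$. The edge $e$ is closed, and intersections of closed sets are closed.
Every closed set $S$ is flexible, since otherwise $e\cap Y(S)$ would be nonempty and disjoint from $S$.
Let $\cl_e(S)$ be the smallest closed set containing $S$.

Start from $S\cup J$ and repeat the following $r$ times: add $Y(S')$ for all non-flexible subsets $S'$ of the current set.
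The resulting set $\widehat S$ has size $O(1)$ and contains $\cl_e(S)$ for every edge $e\supseteq S$.

A \emph{base} of $e$ is a smallest set whose closure is $e$. We denote its size by $r-j(e)$.
Since an edge lies in $\widehat S$ for each of its bases $S$,
\begin{equation}\label{eq:base}
\text{every set is a base of only }O(1)\text{ edges.}
\end{equation}
The set $S\cup(e\setminus\cl_e(S))$ has closure $e$, so $|\cl_e(S)\setminus S|\leq j(e)$ for all $S\subseteq e$.
In particular, $j(e)\geq|e\cap J|$.

\begin{lemma}\label{lem:root}
For every $\ell$ there is a computable $R=R(\ell,s)\geq\ell+2s$ such that the following holds for $r\geq R$.
Every edge $e$ with $j(e)\leq\ell$ contains disjoint sets $A$ and $Q$ with
\[
e\cap J\subseteq A,\qquad |A|\leq j(e),\qquad |Q|=\ell+2s,
\]
such that for every $s$-subset $P$ of $Q$ we have $\cl_e(P)=A\cup P$ and $A$ is $P$-flexible.
\end{lemma}

We fix such a pair for each edge and call $A$ the \emph{root} of $e$.

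\begin{proof}
Start with $B=\emptyset$. As long as some $s$-set $P\subseteq e\setminus B$ has $\cl_e(P)\not\subseteq B\cup P$,
replace $B$ by $B\cup\cl_e(P)$. Each step produces a vertex of $\cl_e(P)\setminus(B\cup P)$. These vertices are distinct,
and they lie in the closure of the union of the chosen sets $P$ but not in that union. Hence there are at most $\ell$ steps,
and finally $|B|\leq\ell(s+\ell)$.

Color each $s$-subset $P$ of $e\setminus B$ by the set $\cl_e(P)\setminus P\subseteq B$. For large $R$, Ramsey's theorem gives a
set $Q$ of size $\ell+2s$ whose $s$-subsets all have the same color $A$. Then $|A|\leq j(e)$.
If $P'\subseteq Q$ and $|P'|\leq s$, then $A\cup P'$ is the intersection of the closures of two $s$-subsets of $Q$.
So it is closed, and therefore flexible. The case $P'=\emptyset$ gives $e\cap J\subseteq A$.
\end{proof}

\section{Weighted stability results}\label{sec:stability}

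Fix an integer $m\geq0$ and a real number $0\leq\theta<1$. We consider a sequence of instances with $n\to\infty$.
Each consists of an $m$-set $Z\subseteq V$, positive weights satisfying
\begin{equation}\label{eq:weights}
x_z=\Theta(n^\theta)\ \text{ for }z\in Z,\qquad x_u=\Theta(1)\ \text{ uniformly for }u\notin Z,
\end{equation}
and a free $r$-graph $H$ for which $x(H)$ is as large as possible.
The edge problem is the case $m=0$, $x\equiv1$. The spectral problem will correspond to $\theta=1/p$.

The \emph{rank} of a set $A$ is $\rho(A):=|A|-\theta|A\cap Z|$. A proper subset has smaller rank.
The numbers $i+(1-\theta)k$ with integers $i\geq0$ and $0\leq k\leq m$ are called \emph{levels}; every rank is a level.
If $Z\subseteq J$ and $|J|=O(1)$, then the $r$-sets with a given trace $A$ on $J$ have total weight $\Theta(n^{r-\rho(A)})$.

We only use levels up to an integer $L$, which is chosen in Section \ref{sec:edge} and depends only on $\cG$ and $m$.
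Put $\ell=L+m$ and assume $r\geq R(\ell,s)$. Sets of rank at most $L$ have at most $\ell$ elements.

\subsection{Density and saturation}

Let $u_1,u_2,\ldots$ be independent random vertices of $V\setminus Z$, chosen with probabilities proportional to $x$.
For $|A|\leq\ell$ define
\[
\delta(A):=\Pr\big[A\cup\{u_1,\ldots,u_{r-|A|}\}\in H\big].
\]
If $A\cup Z\subseteq J$ and $|J|=O(1)$, then $\delta(A)$ differs by $o(1)$ from the weighted proportion of edges of $H$ among the
$r$-sets with trace $A$ on $J$. We call $A$ \emph{dense} if $\delta(A)=1-o(1)$.

\begin{lemma}\label{lem:sqrt}
Let $|A|\leq\ell$. With probability at least $\sqrt{\delta(A)}-o(1)$, the set $Q=\{u_1,\ldots,u_s\}$ has size $s$ and $A$ is $Q$-flexible.
Consequently, if $|J|=O(1)$ and all members of $\cA\subseteq2^J$ are dense, then $\jun{J,\cA}$ is free for large $n$.
\end{lemma}

\begin{proof}
Let $\beta$ be the probability in question. Suppose that $A\cup\{u_1,\ldots,u_{r-|A|}\}$ is an edge and that $A\cup P$ is not flexible
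for some $P\subseteq Q$. Then one of the $u_i$ outside $P$ lies in $Y(A\cup P)$, which has probability $O(1/n)$.
The same applies to the independent set of samples $\{u_{s+1},\ldots,u_{2s}\}$. Hence $\delta(A)\leq\beta^2+O(1/n)$.
The second assertion follows from Lemma \ref{lem:transfer}.
\end{proof}

Let $\rho$ be a level. A template $(J,\cA)$ with $Z\subseteq J\subseteq V$ and $|J|=O(1)$ is a \emph{$\rho$-approximation} if
all members of $\cA$ have rank at most $\rho$ and
\[
x\big(H\,\triangle\,\jun{J,\cA}\big)=o(n^{r-\rho}).
\]
For the rest of this section, $(J,\cA)$ is a $\rho$-approximation with $\rho\leq L$. Put
\[
\cM=\jun{J,\cA}\setminus H,\qquad \cX=H\setminus\jun{J,\cA}.
\]
Call a set $A'\subseteq V$ \emph{old} if $A'\cap J\in\cA$ and $\rho(A')\leq\rho$. Since $x(\cM)=o(n^{r-\rho})$, the old sets
are dense, uniformly. In particular $\jun{J,\cA}$ is free, and the maximality of $H$ gives
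\begin{equation}\label{eq:MX}
x(\cM)\leq x(\cX).
\end{equation}

\begin{lemma}\label{lem:saturation}
The following holds for large $n$. Let $A\subseteq V$ satisfy $A\cap J\notin\cA$ and $\rho(A)\leq\rho$.
\begin{enumerate}
\item[$(1)$] Let $\cA[A]$ consist of $A$ and all old subsets of $J\cup A$ of rank at most $\rho(A)$.
Then $\jun{J\cup A,\cA[A]}$ contains a copy.
\item[$(2)$] If $A\subseteq J$ and $\rho\geq s+1$, then the complete $r$-graph on $V$ contains a copy in which one edge has trace $A$ on $J$
and all other edges have their traces in $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compared with $\jun{J,\cA}$, the new junta gains weight $\Theta(n^{r-\rho(A)})$. It loses only $r$-sets whose trace on
$J\cup A$ has rank greater than $\rho(A)$, and these have weight $o(n^{r-\rho(A)})$. So it is heavier than $H$ and cannot be free.

(2) If $|A|>s$, put $A'=A$. Otherwise obtain $A'$ by adding vertices outside $J$ to $A$ until $|A'|=s+1$.
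In both cases $\rho(A')\leq\rho$, so (1) applies to $A'$. At most one edge of the resulting copy contains $A'$, because $|A'|>s$.
At least one edge has trace $A'$ on $J\cup A'$, because $\jun{J,\cA}$ is free.
\end{proof}

\subsection{Passing to the next level}

Let $\rho'$ be the smallest level greater than $\rho$, and assume $\rho'\leq L$. We first show that $\cX$ is
small and is concentrated on boundedly many sets of rank $\rho'$.

\begin{lemma}\label{lem:concentration}
We have $x(\cX)=O(n^{r-\rho'})$. Moreover, for every $\eta>0$ and large $n$ there is a set $J'\supseteq J$ of size $O_\eta(1)$ such that
the edges $e\in\cX$ with $\rho(e\cap J')<\rho'$ have total weight at most $\eta n^{r-\rho'}$.
\end{lemma}

\begin{proof}
Take closures with respect to $J$. For $e\in\cX$ put $\tau(e)=j(e)-\theta|e\cap Z|$. This is a level, since $j(e)\geq|e\cap Z|$.
By \eqref{eq:base}, the edges with a given value of $\tau(e)$ have weight $O(n^{r-\tau(e)})$. So those with $\tau(e)>\rho'$
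contribute $o(n^{r-\rho'})$. Every other $e\in\cX$ has $j(e)\leq\ell$, so Lemma \ref{lem:root} gives a root $A$ and a set $Q$, where
\[
A\cap J=e\cap J\notin\cA,\qquad \rho(A)\leq\tau(e)\leq\rho'.
\]
We divide these edges into two classes.

\medskip
\noindent\textbf{Case 1.} $\rho(A)=\tau$ for a level $\tau\leq\rho$.

Call a set $P\subseteq V\setminus J$ with $|P|\leq s$ \emph{bad} if $A'\cup P$ is not flexible for some old set $A'$ that is disjoint
from $P$ and has rank at most $\tau$. In that case every $r$-set that contains $A'\cup P$, and otherwise avoids $J\cup Y(A'\cup P)$,
belongs to $\cM$. These $r$-sets have weight $\Omega(n^{r-\tau-|P|})$. Each member of $\cM$ has at most $2^r$ subsets. Hence the
number of bad $i$-sets is $O(\varepsilon n^i)$, where
\[
\varepsilon:=x(\cM)\,n^{\tau-r}=o(1).
\]

Every $s$-subset $Q_0$ of $Q$ contains a bad set. Otherwise all members of $\cA[A]$ would be $Q_0$-flexible, and
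Lemma \ref{lem:transfer} would contradict Lemma \ref{lem:saturation}(1). A base of $e$ omits at most $\ell$ vertices of $Q$, so it contains two
disjoint bad sets. The number of such bases of size $r-j$ is $O(\varepsilon^2n^{r-j})$. By \eqref{eq:base} and $\tau(e)\geq\tau$,
the edges in this case have weight
\[
O(\varepsilon^2n^{r-\tau})=O\big(\varepsilon\, x(\cM)\big)=o\big(x(\cM)\big).
\]
There are only boundedly many values of $\tau$.

\medskip
\noindent\textbf{Case 2.} $\rho(A)=\tau(e)=\rho'$.

These edges have weight $O(n^{r-\rho'})$. Together with Case 1 this gives $x(\cX)\leq o(x(\cM))+O(n^{r-\rho'})$.
By \eqref{eq:MX}, both $x(\cX)$ and $x(\cM)$ are $O(n^{r-\rho'})$. In particular, Case 1 contributes only $o(n^{r-\rho'})$.

For a set $A$ of rank $\rho'$, let $\pi_An^s$ be the number of $s$-sets $P$ with $A\subseteq\widehat P$. Then $\sum_A\pi_A=O(1)$.
An edge with root $A$ contains two disjoint such sets $P$ outside $A$, and it meets $Z$ only inside $A$.
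So the edges with root $A$ have weight $O(\pi_A^2n^{r-\rho'})$. The roots with $\pi_A<\gamma$ therefore account for weight
$O(\gamma n^{r-\rho'})$, and there are $O(1/\gamma)$ other roots. Choose $\gamma$ small in terms of $\eta$, and let $J'$ be the union of $J$ and those other roots.
\end{proof}

Define
\[
\cN=\big\{A\subseteq V:\ \rho(A)=\rho',\ A\cap J\notin\cA,\ \delta(A)\geq\tfrac12\big\},\qquad J^*=J\cup\bigcup_{A\in\cN}A.
\]
Each member of $\cN$ lies in edges of $\cX$ of total weight $\Omega(n^{r-\rho'})$, so $|\cN|=O(1)$ by Lemma \ref{lem:concentration}.

\begin{lemma}\label{lem:next}
All members of $\cN$ are dense, and there is a $\rho'$-approximation of the form $(J^*,\cA^*)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and take $J'$ from Lemma \ref{lem:concentration}, enlarged to contain $J^*$. Let $\cL$ be the family of old subsets of $J'$,
and let $\cT$ be the family of all subsets of $J'$ of rank $\rho'$. For $A\in\cT$, let $w_A$ be the weight of all $r$-sets with trace $A$ on $J'$.
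For large $n$ we have $w_A\geq cn^{r-\rho'}$, where $c>0$ does not depend on $\eta$. Sorting the edges of $H$ by their traces gives
\begin{equation}\label{eq:upper}
x(H)\leq x\big(\jun{J',\cL}\cap H\big)+\sum_{A\in\cT}w_A\,\delta(A)+\big(\eta+o(1)\big)n^{r-\rho'}.
\end{equation}

Let $Q=\{u_1,\ldots,u_s\}$. With probability $1-o(1)$, the set $Q$ has size $s$, it avoids $J'$, and all members of $\cL$ are $Q$-flexible.
In this event, $\cL$ together with the $Q$-flexible members of $\cT$ defines a free junta, by Lemma \ref{lem:transfer}.
This junta is no heavier than $H$. Averaging over the event and using Lemma \ref{lem:sqrt}, we get
\begin{equation}\label{eq:lower}
x(H)\geq x\big(\jun{J',\cL}\big)+\sum_{A\in\cT}w_A\sqrt{\delta(A)}-o(n^{r-\rho'}).
\end{equation}
For $0\leq\delta\leq1$ we have $\sqrt\delta-\delta\geq\frac14\min\{\delta,1-\delta\}$. So \eqref{eq:upper} and \eqref{eq:lower} imply
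\begin{equation}\label{eq:zero-one}
\sum_{A\in\cT}w_A\min\{\delta(A),1-\delta(A)\}\leq\big(4\eta+o(1)\big)n^{r-\rho'}.
\end{equation}
Put $\cA'=\cL\cup\{A\in\cT:\delta(A)\geq\frac12\}$. By \eqref{eq:zero-one} and the choice of $J'$,
\begin{equation}\label{eq:outside}
x\big(H\setminus\jun{J',\cA'}\big)\leq\big(5\eta+o(1)\big)n^{r-\rho'}.
\end{equation}

Let $\cA^*$ consist of the members of $\cA'$ contained in $J^*$. This family contains $\cN$ and does not depend on $\eta$.
As $\eta$ is arbitrary, \eqref{eq:zero-one} shows that all its members are dense. Hence $\jun{J^*,\cA^*}$ is free.

Moreover, $\jun{J',\cA'}\subseteq\jun{J^*,\cA^*}$. Indeed, if $A\in\cA'$ is not contained in $J^*$, then $A\notin\cN$, so $A\cap J\in\cA$.
The set $A\cap J^*$ has rank less than $\rho'$, so it is old and lies in $\cA^*$. Since $\eta$ is arbitrary, \eqref{eq:outside} now gives
$x(H\setminus\jun{J^*,\cA^*})=o(n^{r-\rho'})$. By the maximality of $H$, the weight of $\jun{J^*,\cA^*}\setminus H$ is no larger.
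\end{proof}

So far the bound on $|J^*|$ depends on $r$. The next lemma removes this dependence and shows that the set eventually stops growing.

\begin{lemma}\label{lem:size}
For large $n$ the following statements hold.
\begin{enumerate}
\item[$(1)$] If $k$ is an integer with $k\geq\rho'+m$, then $|J^*|\leq|J|+k^2\,k!\,(h+|J|)^k$.
\item[$(2)$] If $\rho\geq s+1$, then $J^*=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members of $\cN$ are nonempty and have at most $k$ elements. If $|\cN|>k\cdot k!\,(h+|J|)^k$, then $\cN$ contains a sunflower with
$h+|J|$ members. So it contains one of the form $A\cup D_1,\ldots,A\cup D_h$ in which every $D_i$ avoids $J$.
Then $A\cap J\notin\cA$ and $\rho(A)\leq\rho$.

Take a copy given by Lemma \ref{lem:saturation}(1). We may assume that it avoids all the $D_i$, as its vertices outside $J\cup A$ can be moved freely.
In each edge with trace $A$, replace some leaves outside $J\cup A$ by one of the sets $D_i$, using a different $D_i$ for each edge.
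There are enough leaves since $r\geq\ell+s$. The trace of every edge on $J\cup A\cup D_1\cup\cdots\cup D_h$ is now old or belongs to $\cN$,
and hence is dense. This contradicts Lemma \ref{lem:sqrt}.

(2) Suppose that $E\in\cN$ is not contained in $J$. Then $A=E\cap J$ has rank at most $\rho$ and is not in $\cA$.
Take a copy given by Lemma \ref{lem:saturation}(2) that avoids $E\setminus J$. In the edge with trace $A$, replace some leaves outside $J$ by $E\setminus J$.
We obtain a copy in $\jun{J\cup E,\cA\cup\{E\}}$, again contradicting Lemma \ref{lem:sqrt}.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

We prove the following weighted form, of which Theorem \ref{thm:edge} is the case $m=0$, $x\equiv1$.

\begin{theorem}\label{thm:weighted}
There are integers $C$ and $r_0$, computable from $\cG$ and $m$, with the following property. Let $r\geq r_0$ and $0\leq\theta<1$, and
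let the weights satisfy \eqref{eq:weights}. Then for large $n$, every free $r$-graph of maximum weight is a junta $\jun{J,\cA}$ with
$Z\subseteq J$ and $|J|\leq C$.
\end{theorem}

The proof is outlined as follows.
\begin{itemize}
\item Up to level $s+1$, the set $J$ may grow, but its size is bounded independently of $r$.
\item After that, $J$ stays fixed while the approximation improves.
\item Once the error is small enough, the missing edges outweigh the extra edges, so there are neither.
\end{itemize}

\begin{proof}
Put $k=s+1+m$. Let $C$ be the result of applying the map $y\mapsto y+k^2k!(h+y)^k$ to $y=m$ a total of $(s+2)(m+1)$ times. Then $C\geq s+1$. Put
\[
L=C+1,\qquad r_0=\max\{R(L+m,s),\ C+s(C+1)\}.
\]
It suffices to consider an arbitrary sequence of maximizers $H$ with $n\to\infty$.

Since $r>s$, the members of $\cF$ are $r$-partite. So $x(H)=o(n^r)$ by Erd\H os's theorem, and $(Z,\emptyset)$ is a $0$-approximation.
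There are at most $(s+2)(m+1)$ levels up to $s+1$. Lemmas \ref{lem:next} and \ref{lem:size}(1) therefore give an $(s+1)$-approximation whose
set $J$ has size at most $C$. Lemmas \ref{lem:next} and \ref{lem:size}(2) then give a $(C+1)$-approximation $(J,\cA)$ with the same set $J$.
Define $\cM$ and $\cX$ as before, and put
\[
\varepsilon:=x(\cM)\,n^{C-r}=o(1/n).
\]

Call a set $P\subseteq V\setminus J$ with $|P|\leq s$ \emph{poor} if, for some $A\in\cA$, at least a proportion $1/(2h)$ of the $r$-sets
that contain $P$ and have trace $A$ on $J$ lie in $\cM$. These members of $\cM$ have weight $\Omega(n^{r-C-|P|})$.
So the number of poor $i$-sets is $O(\varepsilon n^i)$.

We claim that if $e\in\cX$, then every $s$-subset $Q$ of $e\setminus J$ contains a poor set. Suppose that $Q$ contains none.
Take the copy given by Lemma \ref{lem:saturation}(2) for $A=e\cap J$, and let $f$ be its edge with trace $A$. Keep the vertices of the copy that lie in $J$.
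Map $f\setminus J$ bijectively onto $e\setminus J$, sending core vertices into $Q$. Map the remaining vertices by a uniformly random injection into $V\setminus(J\cup e)$.

Every other edge meets $f$ only in the core. So its image contains a fixed set $P\subseteq Q$, has a fixed trace in $\cA$, and is
nearly uniform among such $r$-sets. It lies in $\cM$ with probability at most $1/(2h)+o(1)$. With positive probability all images are edges of $H$.
This is a contradiction, and the claim follows.

As $r\geq C+s(C+1)$, every member of $\cX$ contains $C+1$ pairwise disjoint poor sets. Summing over the possible traces on $J$, we obtain
\[
x(\cX)=O(\varepsilon^{C+1}n^r)=O\big((\varepsilon n)^C\,x(\cM)\big)=o\big(x(\cM)\big).
\]
By \eqref{eq:MX}, both $\cM$ and $\cX$ are empty for large $n$. Thus $H=\jun{J,\cA}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
We may take $J=\{1,\ldots,C\}$, so there are finitely many templates. A copy in $\jun{J,\cA}$ is described by its core and its vertices in $J$,
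since the other leaves can be chosen arbitrarily. Hence, for $r\geq C+s$ and large $n$, whether the junta is free
does not depend on $r$ or $n$, and it is decided by a finite search. By inclusion--exclusion,
\[
|\jun{J,\cA}|=\sum_{i=0}^Cc_i\binom{n-i}{r-i},\qquad\text{where}\quad \sum_{i=0}^Cc_iy^i=\sum_{A\in\cA}y^{|A|}(1-y)^{C-|A|}.
\]
A free template has $c_0=0$. For fixed $r$ and large $n$, the largest free $C$-juntas are those for which $(c_1,\ldots,c_C)$ is lexicographically largest.
\end{proof}

\section{Proof of Theorem \ref{thm:spectral}}\label{sec:spectral}

A crosscut of $G^+$ consists of some core vertices and one leaf from each edge that they miss. So $\sigma(G^+)$ does not depend on $r>s$.
Put $m=\min_{G\in\cG}\sigma(G^+)-1$. The hypothesis of the theorem says that $m\geq1$.
We assume that $r\geq R(1,s)$ and that $r$ is large enough for Theorem \ref{thm:weighted}.

Let $H\in\SPEX_p(n,\cF)$, let $\lambda=\lambda^{(p)}(H)$, and let $x_1\geq\cdots\geq x_n\geq0$ be an eigenvector.
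Every free $H'$ satisfies $r!\,x(H')\leq\lambda=r!\,x(H)$, so $H$ has maximum weight. It remains to verify \eqref{eq:weights} after scaling. Put
\[
Z=\{1,\ldots,m\},\qquad U=V\setminus Z,\qquad W=\sum_{u\in U}x_u,\qquad \nu=n^{1-1/p}.
\]
We have $x_v\leq1$ and $\sum_vx_v\leq\nu$. Let $S_0$ be the free $r$-graph formed by all $r$-sets meeting $Z$ exactly once.

For an $(r-1)$-set $B$, let $N(B)$ be the set of vertices $u\notin B$ such that $P\cup\{u\}$ is flexible for all $P\subseteq B$.
The junta defined by $m+1$ singletons contains a copy, so $|N(B)|\leq m$ by Lemma \ref{lem:transfer}.

\begin{lemma}\label{lem:center}
Take closures with respect to a set $J$ with $|J|\leq1$. If $e\in H$ and $j(e)\leq1$, then some $u\in e$ satisfies
$u\in N(e\setminus\{u\})$ and $e\cap J\subseteq\{u\}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:root} with $\ell=1$. The root is nonempty, since otherwise Lemma \ref{lem:transfer} would show that the complete $r$-graph is free.
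So the root is a singleton $\{u\}$. Suppose that a set $S$ with $u\in S\subseteq e$ is not flexible, and let $w\in e\cap Y(S)$.
Some $s$-subset of $Q$ avoids $w$, so the closure of $e\setminus\{u,w\}$ contains $u$. It then contains $S$, and hence $w$.
This gives $j(e)\geq2$, a contradiction.
\end{proof}

By \eqref{eq:base}, the edges with $j(e)\geq2$ have total weight $O(\nu^{r-2})$. The $(r-1)$-sets meeting $Z$ also have weight $O(\nu^{r-2})$. Therefore
\begin{equation}\label{eq:lambda}
\lambda\leq r!\sum_{B\in\binom{U}{r-1}}x_B\sum_{u\in N(B)}x_u+O(\nu^{r-2})\leq r(x_1+\cdots+x_m)W^{r-1}+O(\nu^{r-2}).
\end{equation}

\begin{lemma}\label{lem:first-order}
We have $x_z=\Theta(1)$ for $z\in Z$, and
\[
x_{m+1}=o(1),\qquad W=\Theta(\nu),\qquad \lambda=\Theta(\nu^{r-1}),\qquad x(S_0\setminus H)=o(\nu^{r-1}).
\]
\end{lemma}

\begin{proof}
On the set of nonnegative $(y_1,\ldots,y_{m+1})$ with $\sum y_i^p\leq1$, consider
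\[
\psi(y)=(y_1+\cdots+y_m)\big(1-y_1^p-\cdots-y_{m+1}^p\big)^{(r-1)/p}.
\]
As $p>1$, its maximum $\psi^*$ is attained only at $y_1=\cdots=y_m=(rm)^{-1/p}$, $y_{m+1}=0$.
Testing $S_0$ on the vector that equals $(rm)^{-1/p}$ on $Z$ and is constant on $U$ gives $\lambda\geq(r\psi^*-o(1))\nu^{r-1}$.

By H\"older's inequality, $W\leq1+\nu(1-x_1^p-\cdots-x_{m+1}^p)^{1/p}$. So \eqref{eq:lambda} gives
$\lambda\leq(r\psi(x_1,\ldots,x_{m+1})+o(1))\nu^{r-1}$. Hence $(x_1,\ldots,x_{m+1})$ tends to the maximizer of $\psi$, and both
inequalities in \eqref{eq:lambda} are tight up to $o(\nu^{r-1})$. This proves all assertions but the last.

If $N(B)\neq Z$, then the inner sum in \eqref{eq:lambda} is smaller than $x_1+\cdots+x_m$ by at least $x_m-x_{m+1}=\Omega(1)$.
So these sets $B$ have total weight $o(\nu^{r-1})$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:flat}
Uniformly for $u\in U$, we have $x_u=\Theta(n^{-1/p})$.
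\end{lemma}

\begin{proof}
Put $\Lambda_u=\sum_{e\in H,\,u\in e}x_{e\setminus\{u\}}$, so that $\lambda x_u^{p-1}=(r-1)!\,\Lambda_u$ by \eqref{eq:eigen}.
Write $x(S_0\setminus H)=\varepsilon\nu^{r-1}$.

\medskip
\noindent\emph{Upper bound.} Call $P\subseteq U$ with $|P|\leq s$ \emph{bad} if $P\cup\{z\}$ is not flexible for some $z\in Z$.
The members of $S_0$ that contain $P\cup\{z\}$ and avoid $Y(P\cup\{z\})$ are then missing from $H$, and they have weight $\Omega(x_P\,\nu^{r-1-|P|})$.
So the bad $i$-sets have weight $O(\varepsilon\nu^i)$. Let $\cB$ be the family of $(r-1)$-subsets of $U$ containing a bad set.
Then $x(\cB)=O(\varepsilon\nu^{r-1})$.

If $B\in\binom{U}{r-1}\setminus\cB$, then $N(B)\subseteq Z$. Otherwise $m+1$ singletons would be $Q$-flexible for an $s$-subset $Q$ of $B$,
contradicting Lemma \ref{lem:transfer}. By Lemma \ref{lem:center}, the edges of $H$ inside $U$ therefore have weight at most
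$m\,x_{m+1}\,x(\cB)+O(\nu^{r-2})$. The edges with two or more vertices in $Z$ have weight $O(\nu^{r-2})$. Since $x(H)\geq x(S_0)$, we obtain
\[
\varepsilon\nu^{r-1}\leq x(H\setminus S_0)\leq o(\varepsilon\nu^{r-1})+O(\nu^{r-2}).
\]
Hence $\varepsilon=O(1/\nu)$ and $x(\cB)=O(\nu^{r-2})$.

Now fix $u\in U$ and take closures with respect to $J=\{u\}$. No base contains $u$. So the edges through $u$ with $j(e)\geq2$
contribute $O(\nu^{r-2})$ to $\Lambda_u$, as do the edges meeting $Z$. Each remaining edge $e$ through $u$ has $u\in N(e\setminus\{u\})$ by
Lemma \ref{lem:center}, so $e\setminus\{u\}\in\cB$. Thus $\Lambda_u=O(\nu^{r-2})$, which gives $x_u^{p-1}=O(1/\nu)$, that is, $x_u=O(n^{-1/p})$.

\medskip
\noindent\emph{Lower bound.} Let $\cR$ be the family of $(r-1)$-sets $T$ avoiding $u$ such that
\[
\sum_{w\in U:\ T\cup\{w\}\in H}x_w\geq\Big(1-\frac1{2h}\Big)W.
\]
The $(r-1)$-sets that avoid $u$ and meet $Z$ exactly once have weight $\Theta(\nu^{r-2})$. Since $\varepsilon=o(1)$, Markov's inequality shows that
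those outside $\cR$ have weight $o(\nu^{r-2})$. So $x(\cR)=\Omega(\nu^{r-2})$.

Obtain $H'$ from $H$ by replacing the edges through $u$ with the sets $T\cup\{u\}$, $T\in\cR$. For any $h$ members of $\cR$, the vertices
that extend all of them to edges of $H$ have weights summing to at least $W/2>K$. So in any copy in $H'$ we could replace $u$ by an unused vertex and
obtain a copy in $H$. Hence $H'$ is free.

If $x(\cR)\geq\Lambda_u$, then $x(H')\geq x(H)$, so $x$ is also an eigenvector of $H'$ and $\lambda^{(p)}(H')=\lambda$. We then apply \eqref{eq:eigen} to $H'$.
Otherwise we apply it to $H$. In both cases $\lambda x_u^{p-1}\geq(r-1)!\,x(\cR)$, and so $x_u=\Omega(n^{-1/p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
By Lemmas \ref{lem:first-order} and \ref{lem:flat}, the weights $n^{1/p}x$ satisfy \eqref{eq:weights} with $\theta=1/p$.
The $r$-graph $H$ has maximum weight, so Theorem \ref{thm:weighted} applies.
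\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Let $|J|=C$. By Maclaurin's inequality and the power mean inequality, $\jun{J,\cA}$ has an eigenvector that is constant on $V\setminus J$.
Its $p$-spectral radius is therefore the maximum of
\[
r!\sum_{A\in\cA}x_A\binom{n-C}{r-|A|}y^{r-|A|}\qquad\text{subject to}\qquad\sum_{v\in J}x_v^p+(n-C)y^p=1,
\]
over nonnegative variables. For rational $p$ this is a semialgebraic function of $n$. Two such functions compare in the same way for all large $n$,
and Tarski's decision procedure determines which way. So we can find the best of the finitely many free templates.
Corollary \ref{cor:edge} tells us which of them also maximize the number of edges.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

In this section $\cG=\{G\}$ for a graph $G$, and $r$ need not exceed $s$. We use closures with respect to $J=\emptyset$, but not Lemma \ref{lem:root}.

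\begin{lemma}
If $r\geq\chi+2$, then \eqref{eq:reduction} holds.
\end{lemma}

\begin{proof}
Let $H$ be $G^+$-free and let $\Gamma$ be the graph of its flexible pairs. Greedy extension shows that $\Gamma$ is $G$-free.
So at most $\ex(n,K_r,G)$ edges of $H$ are cliques of $\Gamma$. By \eqref{eq:base}, only $O(n^{r-2})$ edges have $j(e)\geq2$.

Every other edge $e$ contains a non-flexible pair $P$. Choose $c\in e\cap Y(P)$; then $B=e\setminus\{c\}$ is a base of $e$.
Since $\chi\leq r-2$, Erd\H os's theorem shows that $\Gamma$ has $o(n^{r-2})$ cliques of order $r-2$. We discard the $o(n^{r-1})$ edges for which $B$ contains such a clique.
For each vertex $c$, let $\cL_c$ be the family of sets $B$ arising with $c$ from the remaining edges.

Let $B\in\cL_c$ and $e=B\cup\{c\}$. Every $(r-2)$-subset of $B$ contains a non-flexible pair, and every such pair $P'$ has $c\in Y(P')$.
Indeed, if $e\cap Y(P')$ contained a vertex $w\neq c$, then $e\setminus\{c,w\}$ would have closure $e$, contrary to $j(e)=1$.
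So each $(r-2)$-set lies in $\partial\cL_c$ for at most $K$ vertices $c$, and $\sum_c|\partial\cL_c|\leq Kn^{r-2}$.

Fix an integer $t$, and let $Z$ consist of the $t$ vertices with the largest values of $|\partial\cL_c|$. By the Kruskal--Katona theorem,
\[
\sum_{c\notin Z}|\cL_c|\leq Kn^{r-2}\big(Kn^{r-2}/t\big)^{1/(r-2)}=O\big(t^{-1/(r-2)}n^{r-1}\big).
\]
Deleting the vertices of a minimum crosscut from the edges of $G^+$ leaves an $(r-1)$-graph $F'$. It is $(r-1)$-partite: color the core properly,
and give the leaves of each edge the colors that the edge still lacks. The intersection of any $\sigma$ of the families $\cL_c$ is $F'$-free, so it has $o(n^{r-1})$ members.
Hence $\sum_{c\in Z}|\cL_c|\leq(\sigma-1+o(1))\binom{n}{r-1}$. Letting $t\to\infty$ completes the proof.
\end{proof}

The proof of the next lemma is a counting form of dependent random choice \cite{AKS}, with a clique as the sample.

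\begin{lemma}
If $r>\chi(d+1)$, or if $G$ is bipartite and $r\geq6\sqrt d$, then $\ex(n,K_r,G)=o(n^{r-1})$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $G$-free graph on $n$ vertices and put $q=\chi(d+1)$. Split a $q$-clique into sets $T_1,\ldots,T_\chi$ of size $d+1$.
Let $U_i$ be the common neighborhood of $\bigcup_{k\neq i}T_k$, so that $T_i\subseteq U_i$.

Try to embed $G$ along an ordering in which every vertex has at most $d$ earlier neighbors, placing the $i$th color class in $U_i$.
The attempt must fail at some vertex, say of color $i$. Let $S$ be the set of images of its earlier neighbors. Then $S$ has at most $s$ common neighbors in $U_i$.
But $S\subseteq\bigcup_{k\neq i}U_k$, so all vertices of $T_i$ are among these common neighbors.
Thus $i$, $S$ and the sets $T_k$ with $k\neq i$ determine $T_i$ up to $O(1)$ choices.
It follows that $\Gamma$ has $O(n^{d}\,n^{q-d-1})=O(n^{q-1})$ cliques of order $q$.
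By the Kruskal--Katona theorem it has $O(n^{q-1/q})$ cliques of order $q+1$, and hence $o(n^{r-1})$ cliques of order $r>q$.

Now let $G$ be bipartite and put $\alpha=1/(4d)$. Alon, Krivelevich and Sudakov \cite{AKS} proved that $\ex(n,G)=O(n^{2-\alpha})$.
So every $G$-free graph can be ordered so that each vertex has $O(n^{1-\alpha})$ later neighbors. By induction on $r$, applied to these neighborhoods,
it has $O(n^{\beta})$ cliques of order $r$, where $\beta=\sum_{i=0}^{r-1}(1-\alpha)^i$. For $i<6\sqrt d$ we have $i\alpha\leq3/2$, and so
$1-(1-\alpha)^i\geq i\alpha/(1+i\alpha)\geq\frac25i\alpha$. If $r\geq6\sqrt d$, this gives
\[
r-\beta\geq\frac{2\alpha}{5}\cdot\frac{5\sqrt d\cdot6\sqrt d}{2}>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Both hypotheses of the last lemma imply $r\geq\chi+2$. So the two lemmas, with the crosscut construction, give the positive assertions.

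For the negative one we use random deletion, as in \cite{KMV3}. The graph $G$ has a subgraph $G'$ of minimum degree $d$.
The random graph with edge probability $n^{-2/d}$ has, in expectation, at most one copy of $G'$ and $\Theta(n^{r-r(r-1)/d})$ cliques of order $r$.
Deleting an edge destroys at most $n^{r-2}$ of these cliques. So if $r(r-1)<d$, then $\ex(n,G^+)/n^{r-1}\geq\ex(n,K_r,G)/n^{r-1}\to\infty$.
\end{proof}

\section{Concluding remarks}

\subsection{Expansions for which $\SPEX_p$ and $\EX$ are disjoint}

The spectral problem gives extra weight to the vertices of $Z$, so the two problems can select different juntas.
Let $G_1$ be the disjoint union of three copies of $K_{1,3}$. Let $G_2$ be the disjoint union of an edge and a
double star whose two centers have degree five.

\begin{proposition}
Let $\cG=\{G_1,G_2\}$. If $r$ is sufficiently large and $p>1$, then
$\SPEX_p(n,\cG^+)\cap\EX(n,\cG^+)=\emptyset$ for all large $n$.
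\end{proposition}

\begin{proof}
Here $m=2$. Let $S$ consist of all $r$-sets meeting the $2$-set $Z$. It is free, since $G_1^+$ and $G_2^+$ each contain three disjoint edges.
Let $H=\jun{J,\cA}$ be spectrally extremal, with $Z$ as in Section \ref{sec:spectral} and the weights $n^{1/p}x$.
By Lemma \ref{lem:first-order}, $\cA$ contains both singletons of $Z$. As $H$ is free, $\cA$ contains no other set of size at most one.
So $H\setminus S$ has weight $O(n^{r-2})$. If $Z\notin\cA$, then $S\setminus H$ has weight $\Omega(n^{r-2+2/p})$, which is impossible.
Hence $Z\in\cA$, and any edge avoiding $Z$ would complete a copy of $G_2^+$. Thus $H\subseteq S$, and $H=S$ by maximality.

Now take $a,b,c\notin Z$. Add to $S_0$ the $r$-sets whose trace on $Z\cup\{a,b,c\}$ is $\{a,b\}$ or $\{a,c\}$.
The resulting $r$-graph has $|S_0|+2\binom{n-5}{r-2}>|S|$ edges. A copy in it has at most two edges avoiding $Z$.
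So a copy of $G_1^+$ would need three vertices in $Z$. A copy of $G_2^+$ would need both centers in $Z$, but no edge contains $Z$.
Hence this $r$-graph is free, and $S\notin\EX(n,\cG^+)$.
\end{proof}

\subsection{Open problems}

Our proof needs $n$ to be large in terms of $r$, whereas the approximate theorem of Keller and Lifshitz needs only $n>Cr$.

\begin{problem}
Does Theorem \ref{thm:edge} hold for all $C<r<n/C$, with $C$ depending only on $\cG$?
Does Theorem \ref{thm:spectral} hold when some member of $\cG$ has a vertex lying in all of its edges?
\end{problem}

Let $r(d)$ be the least integer such that \eqref{eq:crosscut} holds for all $d$-degenerate graphs and all $r\geq r(d)$.
The clique $K_{d+1}$ shows that $r(d)\geq d+1$ for $d\geq3$, and Theorem \ref{thm:threshold} gives $r(d)\leq(d+1)^2+1$.

\begin{problem}
Is $r(d)=O(d)$?
\end{problem}

\end{document}
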